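\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ACA}{\mathcal{A}}
\newcommand{\ACB}{\mathcal{B}}
\newcommand{\ACN}{\mathcal{N}}
\newcommand{\ACC}{\mathfrak{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\range}[2]{\llbracket #1, #2\rrbracket}

\begin{document}

\title{Real Time is Weaker than Linear Time for Real-Valued Cellular Automata on all Complete Neighborhoods}
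\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear acceleration brings a linear time cellular automaton arbitrarily close to real time. Whether real time itself can be reached is a question from the 1970s. We prove that it cannot when cells hold real numbers. In every dimension and on every complete neighborhood, an automaton with a polynomial rule recognizes in linear time a language that no automaton with a piecewise analytic rule recognizes in real time. For piecewise polynomial rules the delay must be linear, which matches linear acceleration. We do not settle the original finite-state question, for which we obtain a lower bound only against rules of low degree.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) is an array of identical processors, each of which repeatedly updates its state from those of its neighbors. As a language recognizer \cite{cole69, smith72}, it receives one input letter per cell and gives its answer at the origin. The least time that allows every letter to influence this answer is called real time, and is denoted by $\RT$.

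Linear acceleration theorems show that a computation running in time $O(\RT)$ can be done in time $(1+\epsilon)\RT$ for any $\epsilon>0$. They are due to W.~T.~Beyer \cite{beyer69}, J.~Mazoyer and N.~Reimen \cite{mazoyer92} and V.~Terrier \cite{terrier99, terrier04} for various neighborhoods, and to A.~Grandjean and V.~Poupet \cite{grandjean16} for all complete neighborhoods of the plane. They leave one gap: is linear time more powerful than real time? In dimension one this question goes back to the work of A.~R.~Smith~III \cite{smith72} (see also \cite{bucher84}). O.~Ibarra and T.~Jiang \cite{ibarra88} showed that the two classes coincide exactly when real time is closed under reversal.

In dimension two, V.~Terrier \cite{terrier99} separated the two classes on the Moore neighborhood, and A.~Grandjean \cite{grandjean17} extended her argument to neighborhoods with a so-called limiting vertex. These proofs rely on a bottleneck: the part of the computation that is influenced by the farthest letters is too thin to receive the rest of the input. There is no such bottleneck in dimension one or on the von Neumann neighborhood, and to our knowledge no unconditional separation is known there.

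We study the question for automata whose cells hold a fixed number of elements of a field. Polynomial rules give the usual idealization of systolic arrays \cite{kung82} and are instances of algebraic cellular automata \cite{ceccherini11}. Adding sign tests gives the cellular form of the model of L.~Blum, M.~Shub and S.~Smale \cite{blum89}. Our lower bounds allow more, namely arbitrary real-analytic operations and tests. In this setting we separate real time from linear time in every dimension and on every complete neighborhood, with no unproved hypothesis. We also show that real time is not closed under reversal. Finally, a second dimension increases the power of both real time and linear time on words, which answers the real-valued form of the two questions of \cite{grandjean15}. The inputs are real numbers as well, so these results do not imply their finite-state counterparts.

The results are stated in Section~\ref{sec:main}, and the separating language is built in Section~\ref{sec:language}. Sections~\ref{sec:tests} to \ref{sec:volume} prove a general lower bound on the amount of computation that must take place \emph{after} the farthest letters have been seen, whatever was prepared before. Section~\ref{sec:time} turns it into a bound on time, and Section~\ref{sec:words} applies it to words.

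The algebraic ideas we use are classical. Counting the derivatives of a superposition of analytic functions goes back to D.~Hilbert's thirteenth problem \cite{hilbert02}. V.~Strassen \cite{strassen74} and C.-P.~Schnorr \cite{schnorr78} wrote the coefficients of an easy polynomial as low degree polynomials in few parameters. V.~Shoup and R.~Smolensky \cite{shoup97} obtained lower bounds from the dimension spanned by products of coefficients. The removal of tests is the usual generic path argument \cite{burgisser97}, and our treatment of multiple factors is a differential form of P.~B\"urgisser's perturbation argument \cite{burgisser04}. Our contribution is to combine these ideas into a bound on the volume of a region of space-time, where the cellular arguments above bound its boundary, and to find a linear time language that needs the largest possible volume.

\section{Definitions}

\subsection{Cellular Automata}

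\begin{definition}[Cellular Automaton]
A \emph{cellular automaton} over a field $\KK$ is given by a dimension $d\geq 1$, a number $r$ of \emph{registers}, a finite \emph{neighborhood} $\ACN\subset\ZZ^d$ and a \emph{rule} $\delta:(\KK^r)^{\ACN}\to\KK^r$ with $\delta(0)=0$. The elements of $\KK^r$ are its \emph{states}. In one step, a configuration $\ACC:\ZZ^d\to\KK^r$ becomes
\[
	z\mapsto\delta\big((\ACC(z+v))_{v\in\ACN}\big).
\]
\end{definition}

Some regularity of $\delta$ must be required. Otherwise a bijection between $\RR^2$ and $\RR$ would let one register hold the whole input.

\begin{definition}[Types of Rules]
An automaton is \emph{polynomial} if the coordinates of $\delta$ are polynomials. An automaton over $\RR$ is \emph{piecewise analytic} if there are real-analytic functions $\tau_1,\dots,\tau_l:(\RR^r)^\ACN\to\RR$, called \emph{tests}, and real-analytic maps $\delta_\sigma:(\RR^r)^\ACN\to\RR^r$ for $\sigma\in\{-,0,+\}^l$, called \emph{pieces}, such that
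\[
	\delta(w)=\delta_\sigma(w)\quad\text{when}\quad \sigma=(\operatorname{sign}\tau_1(w),\dots,\operatorname{sign}\tau_l(w)).
\]
It is \emph{piecewise polynomial} if its tests and pieces are polynomial.
\end{definition}

A polynomial automaton is viewed as having one piece and no test. Tests and pieces may involve arbitrary constants.

\subsection{Neighborhoods}

\begin{definition}[Complete Neighborhood]
We write $\ACN^t$ for the set of sums of $t$ elements of $\ACN$, with $\ACN^0=\{0\}$. A neighborhood is \emph{complete} if it contains $0$ and $\bigcup_{t\in\NN}\ACN^t=\ZZ^d$.
\end{definition}

The von Neumann neighborhood is $\{0,\pm e_1,\dots,\pm e_d\}$ and the Moore neighborhood is $\{-1,0,1\}^d$. In dimension one both are equal to the standard neighborhood $\{-1,0,1\}$.

\subsection{Language Recognition}

\begin{definition}[Picture]
Let $\Sigma$ be a finite set of \emph{marks}. A \emph{picture} of size $(n_1,\dots,n_d)$ is a map from $\prod_i\range{0}{n_i-1}$ to $\KK\times\Sigma$. A \emph{language} is a set of pictures. A \emph{word} of length $n$ is identified with a picture of size $(n,1,\dots,1)$.
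\end{definition}

\begin{definition}[Recognition]
A recognizer is an automaton together with a code in $\KK^{r-1}$ for each mark. Initially, each cell of the picture holds its number followed by the code of its mark, and all other cells are in state $0$. The picture is \emph{accepted at time $T$} if the last register of the origin is zero after $T$ steps. The language \emph{recognized in time} $T:\NN^d\to\NN$ consists of the pictures, of any size $(n_1,\dots,n_d)$, that are accepted at time $T(n_1,\dots,n_d)$.
\end{definition}

For piecewise rules, acceptance by any sign condition on the state would be no more general, since the rule can write the outcome in an extra register during the same step. We do not require the answer to persist after time $T$, which only strengthens the lower bounds.

\begin{definition}[Real Time and Linear Time]
On a complete neighborhood $\ACN$, the \emph{real time} $\RT_\ACN(n_1,\dots,n_d)$ is the least $t$ such that $\ACN^t$ contains $\prod_i\range{0}{n_i-1}$. A time function is \emph{linear} if it is $O(1+\RT_\ACN)$. For cubes we abbreviate $(n,\dots,n)$ to $n$.
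\end{definition}

\section{The Main Theorem}
\label{sec:main}

\begin{theorem}[Separation]
\label{theo:main}
Let $d\geq1$ and let $\ACN\subset\ZZ^d$ be a complete neighborhood. There is a polynomial automaton on $\ACN$ with integer coefficients which, over each field $\KK$, recognizes in linear time a language $L_\KK$ with the following property. Let $\ACA$ be an automaton on $\ACN$ that recognizes $L_\KK$ in time $T$.
\begin{enumerate}
	\item If $\KK=\RR$ and $\ACA$ is piecewise analytic, then for some $c>0$ and all large $n$,
	\[
		T(n)\geq \RT_\ACN(n)+c\,\frac{n}{\log n}.
	\]
	\item If $\KK=\RR$ and $\ACA$ is piecewise polynomial, or if $\KK$ has characteristic $0$ and $\ACA$ is polynomial, then for some $c>0$ and all large $n$,
	\[
		T(n)\geq (1+c)\RT_\ACN(n).
	\]
\end{enumerate}
\end{theorem}

\begin{corollary}
For polynomial, piecewise polynomial and piecewise analytic automata over $\RR$, real time is strictly weaker than linear time in every dimension and on every complete neighborhood.
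\end{corollary}

\begin{remark}
The accelerations of \cite{mazoyer92, grandjean16} only store and move a bounded number of states per cell and apply the original rule, under a finite control. They therefore apply to our automata, and for $d\leq2$ they recognize $L_\KK$ in time $(1+\epsilon)\RT_\ACN+O(1)$ for every $\epsilon>0$. By the second item, the term $\epsilon\RT_\ACN$ cannot be replaced with $o(\RT_\ACN)$.
\end{remark}

Over a prime field $\FF_p$ the automata are ordinary finite-state ones, and the same proof gives the following.

\begin{theorem}[Finite Fields]
\label{theo:finite}
For every $r$ there is $\eta>0$ such that, for all large primes $p$, the language $L_{\FF_p}$ is not recognized in real time on $\ACN$ by any automaton with set of states $\FF_p^{\,r}$ and a rule of degree at most $p^\eta$.
\end{theorem}

\subsection{Preliminary Remarks}

The first claim lets us use the usual finite-state techniques (signals, shifts, firing squad synchronization) in the upper bounds.

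\begin{claim}
\label{cla:control}
Consider a finite-state automaton running on the marks, whose cells also carry registers. Suppose that the control states in the neighborhood of a cell select which of finitely many polynomial maps with integer coefficients updates its registers. Then the whole system is a polynomial automaton with integer coefficients, the same for all fields. It can be simulated with constant slowdown by such an automaton on any complete neighborhood.
\end{claim}
\begin{proof}
Give each non-quiescent control state a register that holds $1$ when the cell is in that state and $0$ otherwise. The indicator of the quiescent state is $1$ minus their sum. The rule is the sum, over all control patterns of the neighborhood, of the selected update multiplied by the indicators of the pattern.

If $\ACN$ is complete, some $\ACN^j$ contains the original neighborhood. A cell $z$ can gather the states of $z+\ACN^j$ in $j$ steps and then apply the original rule.
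\end{proof}

The second claim locates the letters that arrive last.

\begin{claim}
\label{cla:corner}
For every complete $\ACN$ we have $\RT_\ACN(n)=\Theta(n)$. Moreover there are a nonzero $\gamma\in\{0,1\}^d$ and a nonzero linear form $\ell$ on $\RR^d$ such that $\ell\leq1$ on $\ACN$ and
\[
	\RT_\ACN(n)\leq\ell\big((n-1)\gamma\big)+O(1).
\]
\end{claim}
\begin{proof}
Let $\|z\|$ be the minimum of $\sum_v\lambda_v$ over all ways to write $z=\sum_{v\in\ACN}\lambda_vv$ with real $\lambda_v\geq0$. By completeness this function is finite on $\RR^d$. It is convex, positively homogeneous, positive outside $0$ and at most $1$ on $\ACN$. Its maximum on $[0,1]^d$ is reached at a corner $\gamma\neq0$. Take a supporting linear form $\ell$ at $\gamma$, so that $\ell\leq\|\cdot\|$ and $\ell(\gamma)=\|\gamma\|$.

For $z\in\ZZ^d$ and optimal $\lambda_v$, the integer vector $z-\sum_v\lfloor\lambda_v\rfloor v$ is bounded independently of $z$. It therefore lies in a fixed power $\ACN^j$, and $z\in\ACN^{\lfloor\|z\|\rfloor+j}$. This gives the upper bound. The bound $\RT_\ACN(n)=\Omega(n)$ holds because $\ACN$ is finite.
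\end{proof}

\section{Construction of the Language}
\label{sec:language}

An input consists of a large array of \emph{data} $x$ and a short \emph{query} $(q,y)$ written in the corner $(n-1)\gamma$. It is to be accepted when $y=F(x,q)$ for a certain function $F$. The lower bound needs only the following property of $F$.

\begin{definition}[Independent Function]
A function $F(x,q)$ is \emph{independent of size $m$ and order $k$} if
\[
	F(x,q)=\sum_{\mu\in M}c_\mu(x)\,\mu,
\]
where $M$ is a set of $m$ monomials, each a product of $k$ distinct variables of $q$, and the $2^m$ products $\prod_{\mu\in S}c_\mu$ for $S\subseteq M$ are linearly independent over $\KK$.
\end{definition}

Over a finite field, $F$ and the $c_\mu$ are understood as formal polynomials.

\subsection{An Independent Polynomial}

Let $n$ be large and let $b$ be the largest even integer with $b^3\leq n/2$. The numbers $b_1=b-1$, $b_2=b$ and $b_3=b+1$ are pairwise coprime, and their product $h$ is $\Theta(n)$. The variables $q$ are arranged in words $q_{j,i}$ of length $b_i$, for $j\in\range0d$ and $i\in\range13$. For $a\in\range{0}{h-1}$ and $z\in\range{0}{h-1}^d$, let
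\[
	w_j(a)=\prod_{i=1}^3q_{j,i}[a\bmod b_i]
	\qquad\text{and}\qquad
	\mu_{z,a}(q)=w_0(a)\prod_{j=1}^dw_j(z_j).
\]
There is one data variable $x_z$ for each $z\in\range{0}{h-1}^d$, and we define
\[
	F_n(x,q)=\sum_{z\in\range{0}{h-1}^d}\ \sum_{a=0}^{h-1}x_z^{2^a}\,\mu_{z,a}(q).
\]

\begin{lemma}
\label{lem:independent}
The polynomial $F_n$ is independent of size $h^{d+1}=\Theta(n^{d+1})$ and order $3(d+1)$.
\end{lemma}
\begin{proof}
The monomial $\mu_{z,a}$ contains one variable of each word, and it determines $(z,a)$ by the Chinese remainder theorem. By uniqueness of binary expansions, distinct sets of pairs $(z,a)$ give distinct monomials $\prod x_z^{2^a}$.
\end{proof}

Let $P_n$ be the following cubic picture of side $n$, whose entries are variables. The cell $z\in\range{0}{h-1}^d$ holds $x_z$. The corner $(n-1)\gamma$ holds $y$. For a fixed $j$ with $\gamma_j=1$, the cells $(n-1)\gamma-ie_j$ with $1\leq i\leq3(d+1)b$ hold the words of $q$, one after the other. These cells are outside the data when $n$ is large. All remaining cells hold $0$. The mark of a cell tells which of these roles it has and, for a letter of $q$, to which word it belongs.

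\subsection{Evaluation in Linear Time}

\begin{lemma}
\label{lem:evaluation}
There is a polynomial automaton with integer coefficients which, started on $P_n$, writes $y-F_n(x,q)$ in the last register of the origin within $O(n)$ steps.
\end{lemma}
\begin{proof}
By Claim~\ref{cla:control} we may use the von Neumann neighborhood and a finite control. There are five phases. Each takes $O(n)$ steps and is followed by a firing squad synchronization.
\begin{enumerate}
	\item The query is shifted along the edges of the cube. The number $y$ is stored at the origin. Each word $q_{j,i}$ is laid along the first axis, starting at the origin, on a track of its own.
	\item Each word is folded in two, so that a cyclic shift of the word only moves letters within a cell or between adjacent cells. When the three words $q_{j,1},q_{j,2},q_{j,3}$ are rotated together, the origin sees the three factors of $w_j(a)$ at step $a$. It can thus produce $w_j(0),\dots,w_j(h-1)$ in $h$ steps. The sequence ends when the three words are first back in their initial positions together.
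	\item For each $j\geq1$ the origin sends these values along the $j$-th axis, and each value stops on the first free cell. The value $w_j(a)$ is then copied to all data cells with $z_j=a$. Each data cell computes $W_z=\prod_{j\geq1}w_j(z_j)$.
	\item The origin broadcasts $w_0(0),\dots,w_0(h-1)$, one value per step. A cell $z\neq0$ receives them from the cell obtained by decreasing its last nonzero coordinate. Each data cell starts with $(X,S)=(x_z,0)$ and, on receiving a value $w$, replaces $(X,S)$ with $(X^2,S+Xw)$. It ends with $S_z=\sum_ax_z^{2^a}w_0(a)$.
	\item The products $W_zS_z$ are added towards the origin, one axis after the other. The origin subtracts the total from $y$.\qedhere
\end{enumerate}
\end{proof}

We add a timer, made of a slow signal going along the first axis and back, that freezes the last register of the origin after $\Theta(n_1)$ steps. It is chosen slow enough for the evaluation to finish on $P_n$. Let $L_\KK$ be the set of pictures for which the frozen value is zero. This language is recognized in linear time, and it contains an instance of $P_n$ if and only if $y=F_n(x,q)$. Its other pictures will play no role.

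\section{Removal of the Tests}
\label{sec:tests}

In this section and the next two we work in a general setting. We fix an independent function $F$ of size $m\geq1$ and order $k\geq1$, and a picture with fixed marks whose entries are zeros and the variables $x,q,y$. The variables of $q$ and $y$ are the \emph{query variables}, and $Q$ is the set of cells that hold them. We say that an automaton $\ACA$ \emph{checks $F$ in time} $T\geq1$ if it accepts this picture at time $T$ exactly when $y=F(x,q)$.

When $F$ is a polynomial and $\ACA$ is polynomial or piecewise polynomial, let $R=\KK[x,q,y]$. Otherwise $F$ is assumed real-analytic, $\ACA$ is piecewise analytic, and $R$ is the ring of real-analytic functions on the whole space of triples $(x,q,y)$. In both cases $R$ is an integral domain. We write
\[
	\overline g(x,q)=g(x,q,F(x,q))
\]
for the restriction of $g\in R$ to the graph of $F$. The map $g\mapsto\overline g$ is a $\KK$-algebra homomorphism into the subring of elements that do not depend on $y$.

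\begin{definition}[Unfolding]
A site $(z,t)\in\ZZ^d\times\range0T$ is \emph{useful} if $z\in\ACN^{T-t}$. An \emph{unfolding} of $\ACA$ is a choice of one piece for each useful site with $t\geq1$. Applying the chosen pieces, whatever the tests say, gives each useful site a state in $R^r$. The \emph{values} of the site are the $r$ coordinates of this state and, if $t\geq1$, the $l$ tests evaluated on the states of the sites $(z+v,t-1)$, $v\in\ACN$.
\end{definition}

The definition makes sense because the sites $(z+v,t-1)$ are useful whenever $(z,t)$ is. There are finitely many unfoldings.

\begin{definition}[Witness]
A \emph{witness} is a value $\theta$ of a useful site, in some unfolding, such that $\theta\neq0$ and $\overline\theta=0$. In characteristic $p>0$ we also require $\deg\theta<p$.
\end{definition}

\begin{lemma}
\label{lem:witness}
Suppose that $\ACA$ checks $F$ in time $T$. If $\ACA$ is piecewise polynomial or piecewise analytic over $\RR$, or polynomial over a field of characteristic $0$, then there is a witness.
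\end{lemma}
\begin{proof}
For a polynomial automaton, take the last register $\theta$ of the site $(0,T)$. It is nonzero because some input is rejected. The polynomial $\overline\theta$ vanishes at all points of an infinite field, so it is zero.

In the real cases, let $\Theta$ be the finite set of all nonzero values of all unfoldings. Consider an input $\xi$ at which no element of $\Theta$ vanishes. Every value of every unfolding has constant sign on some open set $U$ around $\xi$. Take the unfolding formed by the pieces that $\ACA$ actually selects on $\xi$. By induction on $t$, the automaton selects these same pieces on every input in $U$. Indeed, if it has done so before time $t$, its tests at time $t$ are values of this unfolding and have the same signs as on $\xi$. The last register of $(0,T)$ is also a value, so the answer is constant on $U$.

The answer is not locally constant at any point of the graph of $F$, since changing $y$ turns acceptance into rejection. Hence some element of $\Theta$ vanishes at each point of the graph, and $\prod_{\theta\in\Theta}\overline\theta=0$. As $R$ is an integral domain, one of the factors is zero.
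\end{proof}

\section{Recovery of the Coefficients}
\label{sec:recovery}

A witness is a multiple of $y-F$, possibly with exponentially large multiplicity. We show that its derivatives of order at most $k$ still carry all the coefficients of $F$. Partial derivatives are denoted by subscripts, and a \emph{query derivative} is an iterated partial derivative with respect to query variables only.

\begin{lemma}
\label{lem:recovery}
Let $\theta$ be a witness, $J$ a finite subset of $R$ and $E\geq1$ an integer. Suppose that every query derivative of $\theta$ of order between $1$ and $k$ is a polynomial over $\KK$ of degree at most $E$ in the elements of $J$. Then
\[
	m\leq(|J|+1)\log_2(4kEm+1).
\]
\end{lemma}
\begin{proof}
We first factor $\theta$. An element $g\in R$ with $\overline g=0$ is divisible by $y-F$ in $R$, as one sees by taking $y-F$ as a coordinate in place of $y$. Repeated division of $\theta$ must stop. For polynomials this follows from the degree in $y$. For analytic functions, all derivatives of $\theta$ with respect to $y$ would otherwise vanish on the graph, and $\theta$ would be zero. Thus
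\[
	\theta=(y-F)^eu\qquad\text{with }e\geq1\text{ and }\overline u\neq0.
\]
We have $e\neq0$ in $\KK$, because $e\leq\deg\theta<p$ in characteristic $p$.

Let $\mathcal O$ be the ring of fractions $g/g'$ with $g,g'\in R$ and $\overline{g'}\neq0$. It is closed under partial derivatives, and restriction to the graph extends to a $\KK$-algebra homomorphism on $\mathcal O$. For a variable $v$ of $q$,
\[
	\theta_y=(y-F)^{e-1}\big(eu+(y-F)u_y\big),\qquad
	\theta_v=(y-F)^{e-1}\big(-eF_vu+(y-F)u_v\big).
\]
The last factor of $\theta_y$ restricts to $e\overline u\neq0$. So $\theta_y\neq0$, the fraction $\theta_v/\theta_y$ lies in $\mathcal O$, and its restriction is $-F_v$. Consequently the derivation
\[
	\nabla_vg=g_v-\frac{\theta_v}{\theta_y}\,g_y
\]
of the field of fractions of $R$ maps $\mathcal O$ to itself. By the chain rule, for $g\in\mathcal O$,
\begin{equation}
\label{eq:nabla}
	\overline{\nabla_vg}=\overline{g_v}+F_v\,\overline{g_y}=(\overline g)_v.
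\end{equation}

For each $\mu=v_1\cdots v_k\in M$, let $G_\mu=\nabla_{v_1}\cdots\nabla_{v_k}\,y$. Since $\overline y=F$, equation \eqref{eq:nabla} gives $\overline{G_\mu}=F_{v_1\cdots v_k}=c_\mu$. A linear relation between the products $\prod_{\mu\in S}G_\mu$ would restrict to a relation between the products $\prod_{\mu\in S}c_\mu$. These $2^m$ products are therefore linearly independent over $\KK$.

On the other hand, $G_\mu$ is a polynomial of degree at most $4k$ in $1/\theta_y$ and the query derivatives of $\theta$ of order between $1$ and $k$. Indeed $\nabla_vy=-\theta_v/\theta_y$ has degree $2$. Applying $\nabla_v$ to a derivative of $\theta$ gives degree at most $3$, and applying it to $1/\theta_y$ gives $-(1/\theta_y)^2\nabla_v\theta_y$, of degree at most $5$. By the Leibniz rule, each further derivation adds at most $4$ to the degree and at most $1$ to the order.

The $2^m$ products are thus polynomials of degree at most $4kEm$ in $1/\theta_y$ and the elements of $J$. They lie in the span of at most $(4kEm+1)^{|J|+1}$ monomials, and so $2^m\leq(4kEm+1)^{|J|+1}$.
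\end{proof}

\section{Volume of the Diamond}
\label{sec:volume}

We now find a small set $J$. Only the sites that have seen the query and can still reach the origin will contribute to it.

\begin{definition}[Diamond]
The \emph{diamond} of the query is the set of sites
\[
	\DD=\{(z,t)\mid 1\leq t\leq T,\ z\in\ACN^{T-t},\ (z+\ACN^t)\cap Q\neq\emptyset\}.
\]
\end{definition}

Call an element of $R$ \emph{passive} if it does not depend on the query variables. The values of a site $(z,t)$ depend only on the initial states in $z+\ACN^t$. Hence for $t\geq1$ the values of the useful sites outside $\DD$ are passive.

\begin{lemma}
\label{lem:chain}
Let $V_0,\dots,V_H$ be finite subsets of $R$, such that each element of $V_0$ is passive or is a query variable. Suppose that for $t\geq1$ each non-passive element of $V_t$ is given as $\varphi(g_1,\dots,g_\nu)$, with $g_i\in V_{t-1}$ and $\varphi$ polynomial (or analytic, in the analytic case). Let $J$ be the set of all elements $(\partial^\beta\varphi)(g_1,\dots,g_\nu)$ with $1\leq|\beta|\leq k$ that arise from these expressions.

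Then for $1\leq j\leq k$, each query derivative of order $j$ of an element of $V_t$ is a polynomial of degree at most $jt$ in the elements of $J$.
\end{lemma}
\begin{proof}
For $t=0$, and for passive elements, these derivatives are the constants $0$ and $1$. Otherwise, by the chain and product rules, a query derivative of order $j$ of $\varphi(g_1,\dots,g_\nu)$ is a sum of products. Each product consists of one factor $(\partial^\beta\varphi)(g_1,\dots,g_\nu)$ with $1\leq|\beta|\leq j$, and of query derivatives of the $g_i$ whose orders are positive and add up to $j$. By induction on $t$, its degree is at most $1+j(t-1)\leq jt$.
\end{proof}

\begin{proposition}[Volume Bound]
\label{prop:volume}
If there is a witness, then
\[
	m\leq(C|\DD|+1)\log_2(4k^2Tm+1),\qquad\text{where }C=(r+l)(r|\ACN|+1)^k.
\]
\end{proposition}
\begin{proof}
Take the unfolding that contains the witness, and let $V_t$ be the set of values at time $t$. For $t\geq1$, the non-passive values belong to sites of $\DD$. Each such site has $r+l$ values, given by functions $\varphi$ of $r|\ACN|$ arguments. Each $\varphi$ has at most $(r|\ACN|+1)^k$ partial derivatives of order at most $k$. Lemma~\ref{lem:chain} thus gives a set $J$ with $|J|\leq C|\DD|$, and Lemma~\ref{lem:recovery} applies with $E=kT$.
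\end{proof}

\begin{remark}
The proof puts no limit on the complexity of the passive values, so all preprocessing of the data is free. It would also allow each site to have its own rule.
\end{remark}

For polynomial pieces the logarithmic factor can be compensated, by taking parameters only once every $\lambda$ steps. For an integer $\lambda\geq1$, let $\DD_\lambda$ be the set of useful sites $(z,t)$ such that $\lambda$ divides $t$ and
\[
	z\in z'+\ACN^{t'-t}\quad\text{for some }(z',t')\in\DD\text{ with }t<t'\leq t+\lambda.
\]

\begin{proposition}
\label{prop:slices}
Suppose that all pieces and tests are polynomials of degree at most $\Delta$, for an integer $\Delta\geq2$. If there is a witness, then for every $\lambda\geq1$,
\[
	m\leq(r|\DD_\lambda|+1)\log_2(4k^2T\Delta^\lambda m+1).
\]
\end{proposition}
\begin{proof}
Let $\theta$ be a witness, occurring at time $t^*$. We have $t^*\geq1$, since no variable and no nonzero constant vanishes on the graph of $F$. For $i\lambda<t^*$, let $V_i$ be the set of coordinates of the states of the useful sites at time $i\lambda$. Add $\{\theta\}$ as a last set, whose index is at most $T$.

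A non-passive element of one of these sets, other than $V_0$, is a value of a site $(z',t')\in\DD$. Let $t$ be the largest multiple of $\lambda$ smaller than $t'$. Composing at most $\lambda$ steps of the unfolding writes this element as a polynomial $\varphi$ of degree at most $\Delta^\lambda$ in the states at time $t$ of the cells of $z'+\ACN^{t'-t}$. These sites are in $\DD_\lambda$. The derivatives $\partial^\beta\varphi$ are again polynomials of degree at most $\Delta^\lambda$ in the same states.

By Lemma~\ref{lem:chain}, the query derivatives of $\theta$ of order between $1$ and $k$ are therefore polynomials of degree at most $kT\Delta^\lambda$ in the $r|\DD_\lambda|$ coordinates of the states on $\DD_\lambda$. We conclude by Lemma~\ref{lem:recovery}.
\end{proof}

\section{Total Time}
\label{sec:time}

We return to the picture $P_n$ and the polynomial $F_n$, for which $m=\Theta(n^{d+1})$ and $k$ is a constant. Let $\ACA$ recognize $L_\KK$, and write $T$ for its time on cubes of side $n$. Then $\ACA$ checks $F_n$ in time $T$. We may assume $T\leq2\RT_\ACN(n)=O(n)$, as there is nothing to prove otherwise.

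Let $\ell$ be the linear form of Claim~\ref{cla:corner} and let $s=T-\min_{c\in Q}\ell(c)$. The answer depends on $y$, so the cell of $y$ lies in $\ACN^T$ and $s\geq0$. All cells of $Q$ are within distance $O(n^{1/3})$ of the corner $(n-1)\gamma$, and hence
\begin{equation}
\label{eq:slack}
	s\leq T-\RT_\ACN(n)+O(n^{1/3}).
\end{equation}

Let $(z,t)\in\DD$. Since $\ell\leq1$ on $\ACN$, we have $\ell(z)\leq T-t$, and $\ell(c)\leq\ell(z)+t$ for some $c\in Q$. Therefore
\begin{equation}
\label{eq:slab}
	T-s\leq\ell(z)+t\leq T.
\end{equation}
Useful cells have coordinates of size $O(n)$. Among them, only $O(n^{d-1}(w+1))$ have $\ell(z)$ in a given interval of length $w$. To see this, choose a coordinate on which $\ell$ depends and fix all the others. Summing over $t$ gives
\begin{equation}
\label{eq:diamond}
	|\DD|=O\big(n^d(s+1)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
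The linear time automaton was built in Section~\ref{sec:language}. In both items, Lemma~\ref{lem:witness} provides a witness.

For the first item, Proposition~\ref{prop:volume} and \eqref{eq:diamond} give $n^{d+1}=O(n^d(s+1)\log n)$. So $s=\Omega(n/\log n)$, and \eqref{eq:slack} yields $T-\RT_\ACN(n)=\Omega(n/\log n)$.

For the second item, take $\lambda=\lceil\log_2n\rceil$. Each site of $\DD_\lambda$ is within distance $O(\lambda)$ of a site of $\DD$, in space and in time. It therefore satisfies \eqref{eq:slab} with $s+O(\lambda)$ in place of $s$. Only $O(n/\lambda)$ times occur in $\DD_\lambda$, so
\[
	|\DD_\lambda|=O\big(n^d(s+\lambda)/\lambda\big).
\]
The logarithm in Proposition~\ref{prop:slices} is $O(\lambda)$. We obtain $n^{d+1}=O(n^d(s+\log n))$, that is, $s=\Omega(n)$. By \eqref{eq:slack}, $T-\RT_\ACN(n)=\Omega(n)=\Omega(\RT_\ACN(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
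For $T=\RT_\ACN(n)$, equations \eqref{eq:slack} and \eqref{eq:diamond} give $|\DD|=O(n^{d+1/3})$. With $l=0$, the constant $C$ of Proposition~\ref{prop:volume} depends on neither the field nor the rule. We can thus fix $n$, depending only on $r$ and $\ACN$, for which the inequality of that proposition is false. Set $\eta=1/(2T)$.

Suppose that a rule of degree at most $p^\eta$ recognizes $L_{\FF_p}$ in real time. Let $\theta$ be the last register of the site $(0,T)$ on input $P_n$, as a formal polynomial. It is nonzero and has degree at most $\sqrt p$. The polynomial $\overline\theta$ vanishes at every point with coordinates in $\FF_p$. Its degree is at most $\sqrt p\,\deg F_n$, which is less than $p$ when $p$ is large. Hence $\overline\theta=0$ and $\theta$ is a witness, which contradicts Proposition~\ref{prop:volume}.
\end{proof}

\section{Separations on Words}
\label{sec:words}

We give three more applications, over $\RR$. In each of them $T=O(n)$, $k$ is constant and $m$ is polynomial in $n$. By Lemma~\ref{lem:witness} and Proposition~\ref{prop:volume}, a piecewise analytic automaton that checks $F$ must then have
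\begin{equation}
\label{eq:volume}
	|\DD|=\Omega(m/\log n).
\end{equation}

In the first two applications, $P_n$ and $F_n$ are those of dimension one. Thus $m=\Theta(n^2)$ and the query occupies the last $O(n^{1/3})$ letters of $P_n$. We write $\#$ for the number $0$ with a new blank mark. Let $\ACB$ be the one-dimensional polynomial automaton that treats blanks as cells outside the input, reverses the rest of its input in linear time, and then runs the automaton of Section~\ref{sec:language}. For some integer $C_0$, when $\ACB$ is started on the reversal of $P_n$ followed by any number of blanks, the last register of its origin holds $y-F_n$ from time $C_0n$ on.

\begin{theorem}[Reversal]
In dimension one, on the standard neighborhood, a polynomial automaton recognizes in real time a language whose reversal is not recognized in real time by any piecewise analytic automaton.
\end{theorem}
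\begin{proof}
Take the language that $\ACB$ recognizes in real time. Its reversal contains an instance of $\#^{C_0n}P_n$ if and only if $y=F_n$. For a real time automaton on this word, \eqref{eq:slab} holds with $\ell(z)=z$ and $s=O(n^{1/3})$. So $|\DD|=O(n^{4/3})$, which contradicts \eqref{eq:volume}.
\end{proof}

\begin{theorem}[Real Time in the Plane]
Some language of words is recognized in real time by a two-dimensional polynomial automaton on the Moore neighborhood, but by no piecewise analytic automaton on the von Neumann neighborhood of dimension one or two.
\end{theorem}
\begin{proof}
Describe the site $(z,t)$ by the coordinates $(z+te_1,t)$. Automata on the Moore neighborhood then correspond to automata on $\ACN'=\{-2,-1,0\}\times\{-1,0,1\}$. On a word of length $\nu$, the real time answer is read at time $\nu-1$ on the cell $(\nu-1,0)$, which initially holds the last letter. On $\ACN'$, information can move to the right, and in both directions along a column.

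Consider the following automaton on $\ACN'$, started on a word $\#^jP_n$ with $j\geq1$. The letters of $P_n$ move to the right until they reach the cell that initially held $y$, which is known by its mark. They then move up the column of this cell, each stopping on the first free cell. After $O(n)$ steps the column holds the reversal of $P_n$. The arrival of the first blank signals the end of the word, after which the column is synchronized and runs $\ACB$. For some integer $C_1$ independent of $j$, the bottom cell of the column holds $y-F_n$ from time $C_1n$ on. The corresponding Moore automaton therefore accepts $\#^{C_1n}P_n$ in real time if and only if $y=F_n$.

Now consider a real time automaton on the von Neumann neighborhood of the plane, on this same word. The query cells are of the form $(c,0)$ with $c\geq T-s$, where $s=O(n^{1/3})$. A site $(z,t)\in\DD$ satisfies $|z_1|+|z_2|\leq T-t$, and $|c-z_1|+|z_2|\leq t$ for one such $c$. Hence
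\[
	T-s+|z_2|\leq z_1+t\leq T-|z_2|.
\]
This leaves $O(s^2)$ cells at each time, so $|\DD|=O(n^{5/3})$, which contradicts \eqref{eq:volume}. A one-dimensional automaton is the special case of a rule that ignores the vertical neighbors.
\end{proof}

\begin{theorem}[Dimension Hierarchy]
For every $d\geq2$, some language of words is recognized in linear time by a piecewise analytic automaton of dimension $d$, but by none of dimension $d-1$.
\end{theorem}
\begin{proof}
Take $h$, $q$ and the monomials $\mu_{z,a}$ of dimension $d$, and let $x$ be a second family of variables with the same shape as $q$. Define
\[
	F(x,q)=\sum_{z,a}\exp\big(\mu_{z,a}(x)\big)\,\mu_{z,a}(q).
\]
The products of coefficients of $F$ are the functions $\exp(f_S)$, where the $f_S=\sum_{(z,a)\in S}\mu_{z,a}(x)$ are distinct homogeneous polynomials of degree $k=3(d+1)$, or zero. Choose a point $\xi$ at which they take distinct values. On the line $\rho\mapsto\rho\xi$ the products become $\exp(f_S(\xi)\rho^k)$. These functions have distinct growth rates, so they are linearly independent. Thus $F$ is independent of size $\Theta(n^{d+1})$.

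Write $x$, $q$ and $y$ in a word of length $n$, filled with zeros. An automaton of dimension $d$ measures $h$ as in the second phase of Lemma~\ref{lem:evaluation} and marks out the cube $\range{0}{h-1}^d$ in $O(n)$ steps. It then runs the algorithm of that lemma, computing the weights of both $x$ and $q$. In the fourth phase the cell $z$ adds $\exp(\mu_{z,a}(x))\,w_0(a)$ to its sum at step $a$. This checks $F$ in linear time, and the rule is analytic by the construction of Claim~\ref{cla:control}.

In dimension $d-1$, a linear time computation has only $O(n^d)$ useful sites, which contradicts \eqref{eq:volume}.
\end{proof}

\section{Conclusion}

For automata that compute with real numbers, linear acceleration cannot be continued down to real time, whatever the dimension and the complete neighborhood. The obstacle is a shortage of operations after the farthest letters have been seen. It is present even when the whole input can be delivered to the sites that need it.

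The question remains open for finite-state automata. Every rule on $\FF_p^{\,r}$ is polynomial, but its degree can be of order $p$, whereas Theorem~\ref{theo:finite} stops at $p^\eta$. Over a fixed finite alphabet our measure of independence is too small: the functions of $n$ letters span a space of dimension $2^{O(n)}$, while the one-dimensional proof uses $2^{\Theta(n^2)}$ independent products. The results do restrict how an equality could be proved. A simulation of linear time in real time cannot consist only of moving, grouping and recomputing states, as the known accelerations do, because it would then also apply over the real numbers.

\begin{thebibliography}{99}

\bibitem{beyer69}
W.~T. Beyer.
\newblock {\em Recognition of Topological Invariants by Iterative Arrays}.
\newblock PhD thesis, Massachusetts Institute of Technology, 1969.

\bibitem{blum89}
L.~Blum, M.~Shub, and S.~Smale.
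\newblock On a theory of computation and complexity over the real numbers: {NP}-completeness, recursive functions and universal machines.
\newblock {\em Bulletin of the American Mathematical Society}, 21(1):1--46, 1989.

\bibitem{bucher84}
W.~Bucher and K.~Culik~II.
\newblock On real time and linear time cellular automata.
\newblock {\em RAIRO Informatique th\'eorique}, 18(4):307--325, 1984.

\bibitem{burgisser04}
P.~B\"urgisser.
\newblock The complexity of factors of multivariate polynomials.
\newblock {\em Foundations of Computational Mathematics}, 4(4):369--396, 2004.

\bibitem{burgisser97}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\newblock {\em Algebraic Complexity Theory}.
\newblock Springer, 1997.

\bibitem{ceccherini11}
T.~Ceccherini-Silberstein and M.~Coornaert.
\newblock On algebraic cellular automata.
\newblock {\em Journal of the London Mathematical Society}, 84(3):541--558, 2011.

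\bibitem{cole69}
S.~N. Cole.
\newblock Real-time computation by $n$-dimensional iterative arrays of finite-state machines.
\newblock {\em IEEE Transactions on Computers}, C-18:349--365, 1969.

\bibitem{grandjean17}
A.~Grandjean.
\newblock Differences between 2{D} neighborhoods according to real time computation.
\newblock In {\em Developments in Language Theory (DLT)}, 2017.

\bibitem{grandjean15}
A.~Grandjean and V.~Poupet.
\newblock Comparing 1{D} and 2{D} real time on cellular automata.
\newblock In {\em STACS}, pages 367--378, 2015. arXiv:1610.00331.

\bibitem{grandjean16}
A.~Grandjean and V.~Poupet.
\newblock A linear acceleration theorem for 2{D} cellular automata on all complete neighborhoods.
\newblock In {\em ICALP}, 2016. arXiv:1610.00338.

\bibitem{hilbert02}
D.~Hilbert.
\newblock Mathematical problems.
\newblock {\em Bulletin of the American Mathematical Society}, 8(10):437--479, 1902.

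\bibitem{ibarra88}
O.~H. Ibarra and T.~Jiang.
\newblock Relating the power of cellular arrays to their closure properties.
\newblock {\em Theoretical Computer Science}, 57:225--238, 1988.

\bibitem{kung82}
H.~T. Kung.
\newblock Why systolic architectures?
\newblock {\em Computer}, 15(1):37--46, 1982.

\bibitem{mazoyer92}
J.~Mazoyer and N.~Reimen.
\newblock A linear speed-up theorem for cellular automata.
\newblock {\em Theoretical Computer Science}, 101(1):59--98, 1992.

\bibitem{schnorr78}
C.-P. Schnorr.
\newblock Improved lower bounds on the number of multiplications/divisions which are necessary to evaluate polynomials.
\newblock {\em Theoretical Computer Science}, 7:251--261, 1978.

\bibitem{shoup97}
V.~Shoup and R.~Smolensky.
\newblock Lower bounds for polynomial evaluation and interpolation problems.
\newblock {\em Computational Complexity}, 6(4):301--311, 1997.

\bibitem{smith72}
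A.~R. Smith~III.
\newblock Real-time language recognition by one-dimensional cellular automata.
\newblock {\em Journal of Computer and System Sciences}, 6(3):233--253, 1972.

\bibitem{strassen74}
V.~Strassen.
\newblock Polynomials with rational coefficients which are hard to compute.
\newblock {\em SIAM Journal on Computing}, 3(2):128--149, 1974.

\bibitem{terrier99}
V.~Terrier.
\newblock Two-dimensional cellular automata recognizer.
\newblock {\em Theoretical Computer Science}, 218(2):325--346, 1999.

\bibitem{terrier04}
V.~Terrier.
\newblock Two-dimensional cellular automata and their neighborhoods.
\newblock {\em Theoretical Computer Science}, 312:203--222, 2004.

\end{thebibliography}

\end{document}
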